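# A complete asymptotic expansion for the number of subcube partitions of the hypercube

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f(d)$ be the number of partitions of $\{0,1\}^d$ into subcubes. The best previous estimate determines $2^{1-d}\log f(d)$ up to $O(d^{-1/4})$. We determine it up to $O(d^{-K})$ for every $K$: after subtracting $\log d$, it has a complete asymptotic expansion in powers of $d^{-1/2}$. The same holds for any set of permitted dimensions that contains $1$, and in particular for matchings and perfect matchings. We give the first four coefficients in closed form.

## 1. Introduction

Put $n=2^{d-1}$. All logarithms are natural. Let $f_{\mathcal D}(d)$ be the number of partitions of $Q_d=\{0,1\}^d$ into subcubes with dimensions in $\mathcal D$, and write $f(d)$ when all dimensions are allowed. Then $m(d)=f_{\{1\}}(d)$ counts perfect matchings, and $m'(d)=f_{\le1}(d)$ counts all matchings.

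### Previous results

Alon, Balogh and Potapov [1] proved that $c^n(d/e)^n\le f(d)\le(d+1)^n$ for some $c>1$. They asked for estimates of $m,m',f_{\le2},f$, and for the orders of magnitude of their ratios [1, Problems 1.1 and 1.2].

The best estimate known to us is that of the recent preprint [2]:
$$\frac{\log f(d)}n=\log d-1+\gamma+O(d^{-1/4}),\qquad \gamma=\frac{\sqrt3}2-1-\log(\sqrt3-1).$$
That preprint also shows that $f(d)/f_{\le2}(d)=e^{o(n)}$.

For matchings, the estimates recorded in [1] are
$$\frac1{2d}\le\frac{\log m(d)}n-\log\frac de\le(1+o(1))\frac{\log d}{2d},\qquad \frac{\log m'(d)}n=\log\frac de+\frac{2+o(1)}{\sqrt d}.$$
The two bounds on $m(d)$ come from the theorems of Schrijver and Bregman.

### New results

**Theorem 1.** Let $t_*=\sqrt3-1$ and $s_r=2^{r-1}-r$.

**(a)** For every fixed $\mathcal D\subseteq\{0,1,2,\dots\}$ containing $1$, there are constants $a_0,a_1,\dots$, each given by a finite computation, such that for every $K$,
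$$\frac{\log f_{\mathcal D}(d)}n=\log d+\sum_{j<K}a_jd^{-j/2}+O_K(d^{-K/2}).$$
If $0\notin\mathcal D$, then $a_j=0$ for odd $j$.

**(b)** In particular,
$$\frac{\log f(d)}n=\log d-1+\gamma+\frac{2\sqrt{t_*}}{d^{1/2}}+\frac{37-20\sqrt3}{6d}-\frac{(443\sqrt3-288)\,t_*^{3/2}}{216\,d^{3/2}}+O(d^{-2}),$$
$$\frac{\log m'(d)}n=\log d-1+\frac2{d^{1/2}}-\frac{11}{12\,d^{3/2}}+O(d^{-2}),$$
$$\frac{\log m(d)}n=\log d-1+\frac1{2d}+O(d^{-2}).$$

**(c)** For each fixed $r\ge3$,
$$\log\frac{f(d)}{f_{\le r-1}(d)}=\bigl(1+O(d^{-1/2})\bigr)\frac{t_*^{2^{r-1}}}{2^{r-1}r!}\cdot\frac n{d^{s_r}}.$$
For example, $\log\bigl(f(d)/f_{\le2}(d)\bigr)\sim\frac{7-4\sqrt3}6\cdot\frac nd$.

Thus the logarithm of every quantity in [1, Problems 1.1 and 1.2] is determined up to $O(nd^{-K})$, for every $K$. We deduce Theorem 1 from a weighted version.

Let $w_1=1$, let $w_2,w_3,\ldots\in[0,1]$, and let $\lambda\ge0$. Give a singleton weight $\lambda$, a subcube of dimension $r\ge1$ weight $w_r$, and a partition the product of the weights of its parts. Let $f(d;\lambda,w)$ be the total weight of all subcube partitions of $Q_d$.

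**Theorem 2.** There are polynomials $W_j(t)\in\mathbb Q[t,w_2,w_3,\dots]$, divisible by $t$, such that for every $K\ge1$, uniformly in $\lambda$ and $w$,
$$\frac{\log f(d;\lambda,w)}{2n}=\frac{\log d}2+\min_{0<u\le2}\Bigl\{\frac{\lambda u}{\sqrt d}-1-\log u+\sum_{j<K}\frac{W_j(u^2)}{d^j}\Bigr\}+O_K(d^{-K}).$$
The first two are
$$W_0=\frac t2+\frac{w_2t^2}8,\qquad W_1=\frac{t^2(1+w_2t)^2}4-\frac{w_2t^2}8+\frac{w_3t^4}{48}.$$

### Method and credit

We study centred correlations $\kappa(S)$ between singleton parts. They satisfy an infinite system of linear relations. We show that $\kappa(S)$ is smaller than any prescribed power of $1/d$ if $S$ is large, or if one vertex of $S$ differs from all the others in many coordinates. The system can then be solved to any order by finitely many substitutions.

The starting point is reflection positivity and Gaussian domination, due to Fröhlich, Simon and Spencer [6] and to Fröhlich, Israel, Lieb and Simon [5]. Heilmann and Lieb [7] used reflection positivity for monomer–dimer models. Salmhofer and Seiler [8] combined infrared bounds, parity symmetry and Schwinger–Dyson equations to obtain mean-field behaviour for such models as the dimension grows; see also [3, 9]. A formal $1/d$ expansion for matchings in $\mathbb Z^d$ is discussed in [4].

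The only non-elementary result we quote is the van der Waerden inequality of Egorychev and Falikman: an $n\times n$ doubly stochastic matrix has permanent at least $n!/n^n$. It gives $m(d)\ge(d/e)^n$.

Throughout, $d$ is sufficiently large. This threshold and all implicit constants depend only on the parameters declared fixed, such as $K,k,R$.

## 2. Reflection positivity

Let $V=\mathbb F_2^d$, with basis $e_1,\dots,e_d$, and identify $Q_k$ with the span of $e_1,\dots,e_k$. We work in the commutative algebra
$$\mathcal A=\mathbb C[x_v:v\in V]/(x_v^2:v\in V).$$
Write $x^B=\prod_{v\in B}x_v$ and $a\cdot x=\sum_va_vx_v$, and let $[x^V]$ extract the coefficient of $x^V$.

For a subcube $T$ of dimension $r\ge1$, put $\omega_T=w_rd^{-|T|/2}$. For $B\subseteq V$ and $a\in\mathbb C^V$, define
$$H=\sum_{\dim T\ge1}\omega_Tx^T,\qquad Z_B(a)=[x^V]\,x^Be^{H+a\cdot x},\qquad Z(\mu)=Z_\emptyset(\mu\mathbf 1).$$
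Then $Z_B(a)$ is the total weight of the subcube partitions of $V\setminus B$, where $\{v\}$ has weight $a_v$ and a larger part $T$ has weight $\omega_T$. In particular,
$$f(d;\lambda,w)=d^nZ(\lambda/\sqrt d).\tag{1}$$
The polynomial $Z$ is even and has nonnegative coefficients. For real $\mu$, we have $Z(\mu)\ge d^{-n}m(d)\ge e^{-n}$.

Let $\chi_v=1$ on even vertices and $\chi_v=-1$ on odd vertices. A subcube of positive dimension contains equally many vertices of each parity. This has two consequences.

* If $|\tau|=1$, replacing each $a_v$ by $\tau^{\chi_v}a_v$ does not change $|Z_B(a)|$. We call this the *parity symmetry*.
* For $\nu\in\mathbb C$, let $\nu^\#\in\mathbb C^V$ equal $\nu$ on even vertices and $\bar\nu$ on odd vertices. Then $Z_\emptyset(\nu^\#)=Z(|\nu|)$.

Let $\Delta$ be the normalized Laplacian, $(\Delta h)_v=h_v-\frac1d\sum_ih_{v+e_i}$.

**Lemma 3.** For all $B\subseteq V$, $\nu\in\mathbb C$ and $h\in\mathbb R^V$,
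$$|Z_B(\nu^\#+\Delta h)|\le e^{|B|/2+h\cdot\Delta h/2}\,Z(|\nu|).$$

*Proof.* The number $\Xi(B,h)=e^{-h\cdot\Delta h/2}Z_B(\nu^\#+\Delta h)$ is the coefficient of $x^V$ in
$$x^B\exp\Bigl(\sum_v\bigl(\nu^\#_vx_v+h_vx_v-\tfrac12h_v^2\bigr)+\frac1d\sum_{\text{edges }vy}(x_v-h_v)(x_y-h_y)+\sum_{\dim T\ge2}\omega_Tx^T\Bigr).\tag{2}$$
Fix a coordinate $i$, and let $V_j=\{v:v_i=j\}$ for $j=0,1$. Let $(B^j,h^j)$ agree with $(B,h)$ on $V_j$ and be invariant under $v\mapsto v+e_i$. Let $\theta$ be the antilinear automorphism of $\mathcal A$ with $\theta x_v=x_{v+e_i}$. If $G,G'$ involve only variables from $V_0$, then
$$[x^V]\,G\,\theta G'=[x^{V_0}]G\cdot\overline{[x^{V_0}]G'}.$$

Since $\nu^\#_{v+e_i}=\overline{\nu^\#_v}$, expression (2) has the form
$$G_0\,\theta(G_1)\exp\Bigl(\sum_{T\subseteq V_0}C_{0,T}\,\theta C_{1,T}\Bigr),$$
where $T$ runs over subcubes. Here $G_j$ collects the factors of (2) that lie within $V_0$, for the data $(B^j,h^j)$. The crossing terms are given by
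$$C_{j,\{v\}}=d^{-1/2}(x_v-h^j_v),\qquad C_{j,T}=\omega_{T\cup(T+e_i)}^{1/2}\,x^T\quad(\dim T\ge1).$$
Expanding the exponential over multi-indices $\mathbf k$ gives the absolutely convergent series
$$\Xi(B,h)=\sum_{\mathbf k}\frac1{\mathbf k!}\,[x^{V_0}]G_0C_0^{\mathbf k}\cdot\overline{[x^{V_0}]G_1C_1^{\mathbf k}}.$$
By Cauchy–Schwarz, $|\Xi(B,h)|^2\le\Xi(B^0,h^0)\,\Xi(B^1,h^1)$.

Apply this inequality successively for $i=1,\dots,d$. We end with one factor for each vertex $v$. In that factor $h$ is replaced by the constant $h_v$, and $B$ by $V$ or $\emptyset$ according as $v\in B$ or not. The factor equals $1$ in the first case and $Z(|\nu|)$ in the second. Hence
$$|\Xi(B,h)|\le Z(|\nu|)^{1-|B|/(2n)}\le e^{|B|/2}Z(|\nu|).\qquad\square$$

For $\mu\ge0$ and $G=\sum_BG_Bx^B\in\mathcal A$, define
$$\langle G\rangle=\frac{[x^V]\,Ge^{H+\mu\mathbf 1\cdot x}}{Z(\mu)},\qquad\|G\|=\sum_B|G_B|e^{|B|/2}.$$
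The norm is submultiplicative, and Lemma 3 gives $|\langle G\rangle|\le\|G\|$. The functional $\langle\cdot\rangle$ is invariant under automorphisms of the cube. Put
$$F(\mu)=\frac{\log Z(\mu)}{2n},\qquad u=u(\mu)=F'(\mu)=\langle x_v\rangle\in[0,\sqrt e],$$
$$\delta_v=x_v-u,\qquad\kappa(S)=\Bigl\langle\prod_{v\in S}\delta_v\Bigr\rangle,\qquad\varepsilon=1-\mu u-u^2-\frac{w_2}2u^4.$$
Thus $\kappa(\emptyset)=1$ and $\kappa(\{v\})=0$. The function $\mu u(\mu)$ is nondecreasing, because $\log Z$ is convex in $\log\mu$.

Set $\omega_{\{v\}}=\mu$. Classifying partitions by the part containing $v$ gives
$$\langle G\rangle=\sum_{T\ni v}\omega_T\langle Gx^T\rangle\qquad\text{if $G$ does not involve $x_v$}.\tag{3}$$
The sequence $s_1,s_2,\ldots=0,0,1,4,11,\dots$ is nondecreasing. So for fixed $r_0\ge1$,
$$\sum_{T\ni v,\ \dim T\ge r_0}\omega_T\|x^T\|\le\sum_{r\ge r_0}\frac{e^r}{r!}\Bigl(\frac ed\Bigr)^{s_r}=O(d^{-s_{r_0}}).\tag{4}$$

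Call $\mu$ *regular* if $\mu\ge2^{-d/2}$ and
$$F(\mu+s)\le F(\mu)+us+2^{d/2}s^2\qquad\text{for all }s\in\mathbb R.$$
Every $\mu_0\ge2^{1-d/2}$ is within $2^{-d/2}$ of a regular value. Indeed, let $\mu$ maximize $F(\mu)-2^{d/2}(\mu-\mu_0)^2$ over $\mathbb R$. Then $F'(\mu)=2^{1+d/2}(\mu-\mu_0)$. Since $|F'|\le\sqrt e$, we get $|\mu-\mu_0|\le2^{-d/2}$, and maximality gives the displayed inequality.

**In Sections 3–5, $\mu$ is regular.**

## 3. A Gaussian bound in all complex directions

Put $L=(\log d)^2$, and let $|b|$ be the Euclidean norm of a vector $b$.

**Proposition 4.** Fix $R$. If $b\in\mathbb C^V$ has at most $d^R$ nonzero entries, then for every $B\subseteq V$,
$$|\langle x^Be^{b\cdot\delta}\rangle|\le6e^{|B|/2+L|b|^2}.$$

*Proof.* **Step 1: real and imaginary vectors.** Let $b$ be real, and note that $\|b\|_1^2\le d^R|b|^2$. Write $b=c\mathbf 1+\Delta h$ with $h$ real, so that $|c|\le\|b\|_1/(2n)$.

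The eigenvalues of $\Delta$ are $2j/d$, with multiplicity $\binom dj$. By Hoeffding's inequality, at most a proportion $e^{-d/8}$ of them are below $1/2$. The squared inner product of $b$ with a normalized character is at most $\|b\|_1^2/(2n)$. Therefore
$$h\cdot\Delta h\le2|b|^2+\tfrac d2e^{-d/8}\|b\|_1^2\le3|b|^2.$$
Lemma 3 with $\nu=\mu+c$, together with regularity, gives
$$|\langle x^Be^{b\cdot\delta}\rangle|\le\exp\Bigl(\tfrac12|B|+\tfrac32|b|^2+2n\,2^{d/2}c^2\Bigr)\le e^{|B|/2+2|b|^2}.$$

The same final bound holds with $\mathrm ib$ in place of $b$. To see this, use the parity symmetry with $\tau=\mathrm i$:
$$|Z_B(\mu\mathbf 1+\mathrm ib)|=|Z_B(\mathrm i\mu\chi-\chi b)|.$$
Now write $-\chi b=c\mathbf 1+\Delta h$, with the same bounds on $c$ and $h\cdot\Delta h$, and apply Lemma 3 with $\nu=c+\mathrm i\mu$. Since $|\nu|-\mu\le c^2/(2\mu)$,
$$\log\frac{Z(|\nu|)}{Z(\mu)}\le\frac{2nc^2}\mu\le2^{-d/2}\|b\|_1^2\le\tfrac12|b|^2.$$

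**Step 2: complex multiples of real vectors.** Let $b$ be a real unit vector, and put $g(s)=e^{-|B|/2}\langle x^Be^{sb\cdot\delta}\rangle$. This entire function satisfies $\log|g(s)|\le4d^{R/2}|s|$, because $\|\delta_v\|\le4$. By Step 1, it also satisfies $\log|g(s)|\le2|s|^2$ on both axes.

Put $\sigma=1/\log d$ and $\alpha=2-\sigma$. A weighted geometric mean of the two bounds gives $\log|g(s)|\le4e^{R/2}|s|^\alpha$ on the axes. In a quadrant whose bisector has argument $\phi$,
$$\operatorname{Re}(e^{-\mathrm i\phi}s)^\alpha\ge|s|^\alpha\sin(\pi\sigma/4)\ge\sigma|s|^\alpha/2.$$
Let $M=8e^{R/2}\log d$. The function $g(s)\exp(-M(e^{-\mathrm i\phi}s)^\alpha)$ has modulus at most $1$ on the boundary of the quadrant. It tends to $0$ at infinity, since $\alpha>1$. By the maximum principle,
$$\log|g(s)|\le M|s|^\alpha\le1+M^{2/\alpha}|s|^2\le1+L|s|^2/16\qquad(s\in\mathbb C).$$

**Step 3: complex vectors.** Let $P_p(b)=e^{-|B|/2}\langle x^B(b\cdot\delta)^p\rangle/p!$. For real $b$, Step 2 and Cauchy's estimate on $|s|=4$ give $|P_p(b)|\le4^{-p}e^{1+L|b|^2}$.

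For complex $b$, the real vector $b_\phi=\frac12(e^{-\mathrm i\phi}b+e^{\mathrm i\phi}\bar b)$ has $|b_\phi|\le|b|$, and
$$P_p(b)=\frac{2^p}{2\pi}\int_0^{2\pi}e^{\mathrm ip\phi}P_p(b_\phi)\,d\phi.$$
Thus $|P_p(b)|\le2^{-p}e^{1+L|b|^2}$. Summing over $p$ completes the proof. $\square$

Suppose that $b_0,b_1,\dots,b_p$ have disjoint supports, of total size at most $d^R$. Apply Proposition 4 to $b_0+\sum_lz_lb_l$, and use Cauchy's estimate on the circles $|z_l|=1/(\sqrt L\,|b_l|)$. For every $G\in\mathcal A$ and every $p$, this gives
$$\Bigl|\Bigl\langle Ge^{b_0\cdot\delta}\prod_{l=1}^p(b_l\cdot\delta)\Bigr\rangle\Bigr|\le6\|G\|\,e^{L|b_0|^2}\prod_{l=1}^p\bigl(e\sqrt L\,|b_l|\bigr).\tag{5}$$

## 4. Two decay estimates

Let $|S|\ge2$. A coordinate $i$ is *private* to $v\in S$ if $v_i\ne y_i$ for all $y\in S\setminus\{v\}$. Let $\rho(S)$ be the largest number of coordinates private to a single vertex of $S$.

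**Proposition 5.** Fix $k$ and $S\subseteq Q_k$.

**(a)** If $|S|\ge2$, then $\kappa(S)=O(d^{-\rho(S)/3})$.

**(b)** We have $\kappa(S)=O(d^{-|S|/36})$ and $\varepsilon=O(d^{-1/36})$.

*Proof of (a).* Let $v$ have $R=\rho(S)$ private coordinates, and translate so that $0\in S\setminus\{v\}$. Permuting these $R$ coordinates together with the last $d-k$ fixes $S\setminus\{v\}$ and moves $v$ to $\binom{d-k+R}R$ positions. By symmetry, we may replace $\delta_v$ in $\kappa(S)$ by its average over these positions. Now (5) gives $\kappa(S)=O(\sqrt L\,d^{-R/2})$, which suffices for $R\ge1$. For $R=0$, use $|\langle G\rangle|\le\|G\|$. $\square$

We now prepare for (b). Let $Q'$ be the span of $e_{k+1},\dots,e_d$. Every subcube meeting $Q_k$ is uniquely of the form $T+T'$, where $T\subseteq Q_k$ and $0\in T'\subseteq Q'$ are subcubes. Define
$$\Phi_T=\sum_{T'}\omega_{T+T'}\,x^{(T+T')\setminus T}.$$
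If $|T|\ge2$, then $2^r|T|/2\ge|T|/2+r$ for all $r\ge0$, so
$$\|x^T\Phi_T\|\le\sum_{r\ge0}\frac{d^r}{r!}\Bigl(\frac ed\Bigr)^{2^r|T|/2}=O(d^{-|T|/2}).\tag{6}$$

For $v\in Q_k$, write $\Phi_v=\Phi_{\{v\}}$ and $\Gamma_v=\Phi_v-\mu-u-w_2u^3/2$. The definitions and (3) give
$$1-u\Phi_v=\varepsilon-u\Gamma_v,\qquad\varepsilon=\langle x_v\Gamma_v\rangle.\tag{7}$$
By (4), with averages taken over indices greater than $k$,
$$\Gamma_v=\operatorname*{avg}_i\delta_{v+e_i}+\frac{w_2}2\operatorname*{avg}_{i\ne j}\bigl(x_{v+e_i}x_{v+e_j}x_{v+e_i+e_j}-u^3\bigr)+E_v,\qquad\|E_v\|=O(1/d).\tag{8}$$
The linear term is controlled by (5). We handle the cubic term by converting it into a statistic of bounded random variables.

**Lemma 6.** For $U\subseteq Q_k$ and $G\in\mathcal A$,
$$\Bigl\langle G\prod_{v\in U}u^3\Gamma_v\Bigr\rangle=O\bigl(\|G\|d^{-|U|/9}\bigr).$$

*Proof.* Let $q=\lfloor d/4\rfloor$. For each $v\in U$, independently choose uniformly random disjoint $q$-sets $D_1,D_2,D_3\subseteq\{k+1,\dots,d\}$. Restricting the averages in (8) to $i\in D_1$ and $j\in D_2$ gives a random element with mean $\Gamma_v$. It therefore suffices to prove the bound for each fixed choice of these sets, with the averages so restricted.

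Let $N_v$ consist of the vertices $v+e_i$, $v+e_j$ and $v+e_i+e_j$, for $i\in D_1$ and $j\in D_2$. For $y\in N_v$, put
$$\ell_y=\frac1q\sum_{l\in D_3}\delta_{y+e_l},\qquad\eta_y=x_y(u+\ell_y)=\frac1q\sum_{l\in D_3}x_yx_{y+e_l},$$
and let
$$\Theta_v=\operatorname*{avg}_{i,j}\eta_{v+e_i}\eta_{v+e_j}\eta_{v+e_i+e_j}-u^6.$$
Substituting $ux_y=\eta_y-x_y\ell_y$ in the cubic term gives
$$u^3\Gamma_v=u^3E_v+\Lambda_v+\frac{w_2}2\Theta_v.\tag{9}$$
Here $\Lambda_v$ is a sum of products $G'\ell$ in which the norms $\|G'\|$ sum to $O(1)$, and each $\ell$ is an average of $\delta$ over $q$ vertices of $v+Q'$. All three summands in (9) have norm $O(1)$.

We claim that for every $U'\subseteq U$ and every $G\in\mathcal A$,
$$\Bigl\langle G\prod_{v\in U'}E_v\Bigr\rangle,\quad\Bigl\langle G\prod_{v\in U'}\Lambda_v\Bigr\rangle,\quad\Bigl\langle G\prod_{v\in U'}\Theta_v\Bigr\rangle\quad\text{are all }O\bigl(\|G\|d^{-|U'|/3}\bigr).\tag{10}$$
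The lemma follows from this claim. Indeed, expand the product using (9). In each resulting term, at least $|U|/3$ factors are of the same kind, and the other factors can be absorbed into $G$.

The first bound in (10) follows from $\|E_v\|=O(1/d)$. The second follows from (5), since the sets $v+Q'$ are disjoint.

For the third, we may assume that $G=x^B$. Give each partition of $V\setminus B$ mass equal to its weight divided by $Z(\mu)$. Let $\mathbb E_B$ denote integration against this positive measure, whose total mass is $\langle x^B\rangle\le e^{|B|/2}$.

For $y\in N_v$, let $\zeta_y=d/q$ if $\{y,y+e_l\}$ is a part for some $l\in D_3$, and let $\zeta_y=0$ otherwise. Then $0\le\zeta_y\le5$. Edges belonging to different $y$ are disjoint, and each edge has weight $1/d$. Hence
$$\mathbb E_B\prod_{y\in X}\zeta_y=\Bigl\langle x^B\prod_{y\in X}\eta_y\Bigr\rangle\qquad\text{for }X\subseteq\bigcup_vN_v.\tag{11}$$

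Fix $X\subseteq N_v$, and let $s=\pm d^{-2/5}$. Since $x_y^2=0$, we have $1+s\eta_y=e^{sux_y}(1+sx_y\ell_y)$. By (11), and (5) with $R=3$,
$$\begin{aligned}\mathbb E_B\prod_{y\in X}(1+s\zeta_y)&=e^{su^2|X|}\sum_{Y\subseteq X}s^{|Y|}\Bigl\langle x^Bx^Ye^{su\sum_{y\in X}\delta_y}\prod_{y\in Y}\ell_y\Bigr\rangle\\&\le6e^{|B|/2}e^{(su^2+Ls^2u^2)|X|}\bigl(1+e^{3/2}|s|\sqrt{L/q}\bigr)^{|X|}.\end{aligned}$$
Now $\log(1+s\zeta_y)\ge s\zeta_y-25s^2$ and $\sqrt{L/q}\le|s|$, so
$$\mathbb E_B\exp\Bigl(s\sum_{y\in X}(\zeta_y-u^2)\Bigr)\le6e^{|B|/2}\exp\bigl(O(Ls^2|X|)\bigr).$$
By Markov's inequality, for any $M\ge|X|$ the estimate
$$\Bigl|\sum_{y\in X}(\zeta_y-u^2)\Bigr|\le d^{-1/3}M\tag{12}$$
fails on a set of mass at most $12e^{|B|/2}\exp(-d^{-3/4}M)$.

Apply this with $M=q$ to the two sets $\{v+e_i:i\in D_1\}$ and $\{v+e_j:j\in D_2\}$. Apply it with $M=q^2$ to each of the at most $4^q$ sets
$$\{v+e_i+e_j:i\in I,\ j\in J\},\qquad I\subseteq D_1,\ J\subseteq D_2.$$
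All these instances of (12) hold, for all $v\in U'$, outside a set of mass $O(e^{|B|/2}\exp(-d^{1/5}))$.

When they all hold, take $I=\{i:\zeta_{v+e_i}\ne0\}$ and $J=\{j:\zeta_{v+e_j}\ne0\}$. We obtain
$$\operatorname*{avg}_{i,j}\zeta_{v+e_i}\zeta_{v+e_j}\zeta_{v+e_i+e_j}=u^2\operatorname*{avg}_{i,j}\zeta_{v+e_i}\zeta_{v+e_j}+O(d^{-1/3})=u^6+O(d^{-1/3}).$$
On the exceptional set, the left side is at most $125$. Together with (11), this proves the third bound in (10). $\square$

*Proof of Proposition 5(b).* We first show that, for $U\subseteq Q_k$ and $G\in\mathcal A$,
$$\varepsilon=O(d^{-1/36}),\qquad\Bigl\langle G\prod_{v\in U}u\Gamma_v\Bigr\rangle=O\bigl(\|G\|d^{-|U|/36}\bigr).\tag{13}$$
If $u\ge d^{-1/36}$, Lemma 6 gives $\langle G\prod_{v\in U}\Gamma_v\rangle=O(\|G\|d^{-|U|/36})$. Both assertions follow, using (7).

If $u<d^{-1/36}$, the second assertion follows from $\|\Gamma_v\|=O(1)$. For the first, symmetry and (5) give
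$$\langle x^{Q_1}\rangle=u^2+\Bigl\langle x_0\cdot\frac1d\sum_i\delta_{e_i}\Bigr\rangle=O(d^{-1/18}).$$
Choose a partition of $V$ with probability proportional to its weight. Let $\xi$ indicate that $Q_1$ is a part, and let $Y$ count the parts among the edges $Q_1+e_j$, $j\ge2$. Then
$$\mathbb E\xi=\frac{\langle x^{Q_1}\rangle}d,\qquad\mathbb E\xi Y=\frac{d-1}{d^2}\langle x^{Q_2}\rangle,\qquad\mathbb E\xi Y^2\le\frac{e^2+e^3}d.$$
Cauchy–Schwarz gives $\langle x^{Q_2}\rangle=O(d^{-1/36})$. By (3) with $G=1$, and (4), we get $1-\mu u=O(d^{-1/36})$. This proves (13).

Next, expand
$$\kappa(S)=\sum_{U\subseteq S}(-u)^{|U|}\langle x^{S\setminus U}\rangle.$$
Classifying the partitions of $V\setminus(S\setminus U)$ by their parts that meet $U$ gives
$$\langle x^{S\setminus U}\rangle=\sum_\pi\Bigl\langle x^{S\setminus U}\prod_{T\in\pi}x^T\Phi_T\Bigr\rangle.$$
Here $\pi$ runs over families of disjoint subcubes of $Q_k$, each meeting $S$, with $S\cap\bigcup\pi=U$. Summing over $U$ and over the singleton members of $\pi$, we obtain
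$$\kappa(S)=\sum_\pi(-u)^{|S\cap\bigcup\pi|}\Bigl\langle\prod_{T\in\pi}x^T\Phi_T\prod_{v\in S\setminus\bigcup\pi}x_v(1-u\Phi_v)\Bigr\rangle.$$
Now $\pi$ runs over families of disjoint subcubes of $Q_k$ of positive dimension, each meeting $S$. There are $O(1)$ such families. By (6), (7) and (13), each term is $O(d^{-|S|/36})$. $\square$

## 5. Solving the relations to all orders

**Proposition 7.** There are polynomials $p_j(t)\in\mathbb Q[t,w_2,w_3,\dots]$, divisible by $t$, such that for every fixed $K\ge1$,
$$\mu u+\sum_{j<K}p_j(u^2)d^{-j}=1+O(d^{-K}).$$
The first two are
$$p_0=t+\frac{w_2t^2}2,\qquad p_1=t^2(1+w_2t)(1+2w_2t)-\frac{w_2t^2}2+\frac{w_3t^4}6.$$
For $r\ge3$, the variable $w_r$ does not occur in $p_j$ for $j<s_r$. It occurs in $p_{s_r}$ exactly through the term $w_rt^{2^{r-1}}/r!$.

*Proof.* **The substitution rule.** Let $S\subseteq Q_k$ with $|S|\ge2$. Choose $v\in S$ with $\rho(S)$ private coordinates, and put $G=\prod_{y\in S\setminus\{v\}}\delta_y$. By (3),
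$$\kappa(S)=\langle Gx_v\rangle-u\langle G\rangle=\Bigl(\varepsilon+u^2+\frac{w_2}2u^4\Bigr)\langle Gx_v\rangle-u\sum_{T\ni v,\ \dim T\ge1}\omega_T\langle Gx^T\rangle.$$

For $I\subseteq\{1,\dots,k\}$ and $j\ge0$ with $r=|I|+j\ge1$, let $T_{I,j}$ be the subcube through $v$ with directions $I\cup\{k+1,\dots,k+j\}$. By symmetry, the last sum equals
$$\sum_{I,j}w_r\binom{d-k}jd^{-2^{r-1}}\langle Gx^{T_{I,j}}\rangle.$$
Each coefficient is a polynomial in $1/d$. Its constant term is $1$ for $(I,j)=(\emptyset,1)$, is $w_2/2$ for $(\emptyset,2)$, and is zero otherwise. Let $\beta_{I,j}$ be this polynomial with its constant term removed. Every power $d^{-c}$ in $\beta_{I,j}$ satisfies
$$c\ge\max(1,\ s_r+|I|)\ge2^r/8.\tag{14}$$

With $v'=v+e_{k+1}$, $v''=v+e_{k+2}$ and $v'''=v+e_{k+1}+e_{k+2}$, we obtain
$$\begin{aligned}\kappa(S)={}&\varepsilon\langle Gx_v\rangle-u\langle Gx_v\delta_{v'}\rangle-\frac{w_2u}2\bigl\langle Gx_v(x_{v'}x_{v''}x_{v'''}-u^3)\bigr\rangle\\&-u\sum_{I,j}\beta_{I,j}\langle Gx^{T_{I,j}}\rangle.\end{aligned}\tag{15}$$
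By (4), we may discard all summands with $s_r\ge K$, at a cost of $O(d^{-K})$. In what remains, first use $\delta_yx_y=-ux_y$ to remove repeated vertices, and then expand each $x_y$ as $u+\delta_y$. This writes $\kappa(S)$, up to $O(d^{-K})$, as a finite sum of *terms*
$$C\,u^a\varepsilon^bd^{-c}\kappa(S'),\qquad C\in\mathbb Q[w_2,w_3,\dots].$$
The list of terms does not depend on $d$ or $\mu$. Counting degrees in $u$ and $\delta$ shows that $a+|S'|-|S|$ is always even and nonnegative.

**Termination.** Define the *grade* of a term to be $|S'|+2b+72c$. By Proposition 5(b), a term of grade $g$ is $O(d^{-g/72})$. Consider the four expressions on the right of (15).

* The first gives $b=1$ and $|S'|\ge|S|-1$, so the grade exceeds $|S|$.
* The second and third give $|S'|\ge|S|$. If equality holds, then $S'$ arises from $S$ by replacing $v$ with $v'$, $v''$ or $v'''$. In that case $\rho(S')>\rho(S)$.
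* The fourth gives $|S'|\ge|S|-2^r$. By (14), the grade exceeds $|S|$.

Thus, when (15) is substituted into a term, the pair (grade, $\rho$) strictly increases in lexicographic order.

Start from $\kappa(S)$, and keep substituting into every term that has $|S'|\ge2$, grade less than $72K$, and $\rho(S')<3K$. Enlarge $k$ as needed at each step. The process stops after a number of steps depending only on $S$ and $K$.

At the end, terms with $|S'|=1$ vanish, and terms with $|S'|\ge2$ are $O(d^{-K})$ by Proposition 5. So, up to $O(d^{-K})$, the correlation $\kappa(S)$ is the sum of the terms with $S'=\emptyset$. Call these the *final terms*.

**Properties of final terms.** The last substitution leading to a final term removes at least two vertices. It must therefore use the fourth expression in (15), with $T_{I,j}$ containing the whole current set. In particular, $I\ne\emptyset$. This gives three facts.

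1. Every final term is divisible by $u^{|S|}/d$, and its degree in $u$ has the same parity as $|S|$.

2. A final term involving $w_r$, where $r\ge3$, is divisible by $d^{-s_r-1}$. Indeed, by (14), the step introducing $w_r$ supplies $d^{-s_r}$. If it is the last step, it supplies a further $1/d$ because $I\ne\emptyset$. Otherwise the last step does so.

3. For $K\ge2$, the final terms with $b=0$ and $c=1$ sum to $(u^4+w_2u^6)/d$ if $S$ is an edge, and to $0$ otherwise.

To verify fact 3, note that by (14) the last step must have $|I|=1$ and $j\in\{0,1\}$. It is therefore applied to an edge. Any earlier step must use the second or third expression in (15). These cannot produce an edge, since a two-element set that they produce has its vertices at distance at least $2$. So there are no earlier steps. For an edge $S$, the cases $j=0$ and $j=1$ contribute $u^4/d$ and $w_2u^6/d$, respectively.

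**The equation for $u$.** Equation (3) with $G=1$ reads
$$\varepsilon=\sum_{r\ge1}w_r\binom drd^{-2^{r-1}}\sum_{S\subseteq Q_r}u^{2^r-|S|}\kappa(S)-u^2-\frac{w_2}2u^4.\tag{16}$$
Truncate the sum over $r$ using (4), and replace each $\kappa(S)$ with $|S|\ge2$ by its final terms. By fact 1,
$$\varepsilon=\frac{u^2}d\,P(u^2,\varepsilon,1/d)+O(d^{-K})$$
for a polynomial $P$ over $\mathbb Q[w_2,w_3,\dots]$. Substituting this equation into itself $K$ times gives
$$\varepsilon=\sum_{1\le j<K}p_j(u^2)d^{-j}+O(d^{-K}),$$
which is the required equation.

By fact 3, the terms $r=1,2,3$ of (16) contribute to $p_1$, respectively,
$$t^2(1+w_2t),\qquad2w_2t^3(1+w_2t)-\frac{w_2t^2}2,\qquad\frac{w_3t^4}6.$$
Their sum is the stated polynomial. The assertion about $w_r$ follows from facts 1 and 2, with $w_rt^{2^{r-1}}/r!$ coming from $S=\emptyset$ in (16).

Finally, the $p_j$ do not depend on $K$. Fix $w$ and $\mu_0>0$, and let $\mu\to\mu_0$ through regular values as $d\to\infty$. Then $u$ tends to the positive root of $\mu_0u+p_0(u^2)=1$, and these roots fill an interval as $\mu_0$ varies. If two expansions first differed at a common index $j$, the difference of their $j$th polynomials would vanish on an interval of values of $t$, for every $w$. This is impossible. $\square$

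## 6. Proofs of the theorems

*Proof of Theorem 2.* Define $W_j$ by $2tW_j'(t)=p_j(t)$ and $W_j(0)=0$. This gives the stated $W_0$ and $W_1$. Fix $K$, and put
$$p=\sum_{j<2K}p_jd^{-j},\qquad W=\sum_{j<2K}W_jd^{-j},$$
$$F_*(\mu)=\min_{0<z\le2}\{\mu z-1-\log z+W(z^2)\}.$$
For large $d$, we have $p'\ge1/2$ on $[0,4]$. Hence the minimizer is the unique solution $u_*\in(0,2)$ of $\mu u_*+p(u_*^2)=1$. It follows that $F_*'=u_*$ and $|u_*'|\le1$, and that $\mu+u_*$ is bounded below by a positive constant.

For regular $\mu$, Proposition 7 gives
$$|u-u_*|\,(\mu+u_*/2)\le|\mu u+p(u^2)-1|=O(d^{-2K}).$$
Therefore
$$F'(\mu)-F_*'(\mu)=O(d^{-2K}).\tag{17}$$
Every $\mu\ge d^{-K}$ lies between two regular values, each within $2^{1-d/2}$ of it. Since $\mu u(\mu)$ is nondecreasing and $|u_*'|\le1$, estimate (17) extends to all $\mu\ge d^{-K}$.

For $\mu\ge1$, we have
$$\mu^{2n}\le Z(\mu)\le\mu^{2n}\prod_{\dim T\ge1}(1+\omega_T\mu^{-|T|}).$$
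By (4), this gives $F(\mu)=\log\mu+O(\mu^{-2})$. Also $\log\mu\le F_*(\mu)\le\log\mu+W(\mu^{-2})$, because $W\ge0$ on $[0,4]$ and we may take $z=1/\mu$. So $F-F_*=O(d^{-2K})$ on $[d^K,\infty)$.

Integrating (17) gives $F-F_*=O(d^{-K})$ on $[d^{-K},d^K]$. The same holds on $[0,d^{-K}]$, since both functions are $2$-Lipschitz. Dropping the terms of $W$ with $j\ge K$ changes $F_*$ by $O(d^{-K})$. The theorem now follows from (1). $\square$

*Proof of Theorem 1.* Let $\lambda$ be the indicator of $0\in\mathcal D$, and let $w_r$ be the indicator of $r\in\mathcal D$. Put $z=d^{-1/2}$ and $u=e^y$. The function minimized in Theorem 2 becomes
$$\lambda ze^y-1-y+\sum_{j<K}z^{2j}W_j(e^{2y}).$$
As in the preceding proof, for small $z\ge0$ its minimum is attained at its unique critical point in $y<\log2$. At $z=0$, this point is $y_0=\frac12\log t$, where $t>0$ solves $t+w_2t^2/2=1$. The second and third derivatives in $y$ there are
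$$g_2=2t+2w_2t^2>0,\qquad g_3=4t+8w_2t^2.$$
By the implicit function theorem, the minimum value is analytic in $z$ near $0$. It is even in $z$ if $\lambda=0$. Taylor expansion and the uniqueness of asymptotic expansions prove (a).

For (b), take $K=2$. The minimizer is $y_0-\lambda\sqrt t\,z/g_2+O(z^2)$. Evaluating at $y_0-\lambda\sqrt t\,z/g_2$ therefore gives the minimum up to $O(z^4)$. After multiplying by $2$, we obtain
$$\begin{aligned}\frac{\log f_{\mathcal D}(d)}n={}&\log d-2-\log t+2W_0(t)+2\lambda\sqrt t\,z+\Bigl(2W_1(t)-\frac{\lambda^2t}{g_2}\Bigr)z^2\\&+\Bigl(\lambda^3t^{3/2}\,\frac{3g_2-g_3}{3g_2^3}-\frac{2\lambda\sqrt t\,p_1(t)}{g_2}\Bigr)z^3+O(z^4).\end{aligned}$$
For $m$ and $m'$, we have $t=1$, $g_2=2$, $g_3=4$, $W_0=1/2$, $W_1=1/4$ and $p_1=1$. For $f$, we have $t=t_*$ and
$$g_2=2\sqrt3\,t,\quad3g_2-g_3=t^3,\quad2W_0=\frac{\sqrt3}2,\quad2W_1=\frac{5t^2}4+\frac{t^4}{24},\quad p_1=\frac{(37-8\sqrt3)t^2}6.$$
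Substitution gives the three formulas in (b).

For (c), apply Theorem 2 with $K=s_r+1$ to $f$ and to $f_{\le r-1}$. By the last assertion of Proposition 7, the two functions being minimized differ by exactly $d^{-s_r}u^{2^r}/(2^rr!)$. The difference of the minima lies between the values of this expression at the two minimizers. Both minimizers equal $\sqrt{t_*}+O(d^{-1/2})$. Multiplying by $2n$ gives (c). $\square$

**Remarks.** As a numerical check, take the values $f(3)=154$, $f(4)=89512$ and $f(5)=71319425714$ quoted in [1]. The remainders in the first formula of Theorem 1(b) are then about $1.18/d^2$, $1.29/d^2$ and $1.37/d^2$. The hypothesis $1\in\mathcal D$ is used in Lemma 3, so our results do not cover partitions in which edges are forbidden.
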